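\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}
\def\ddt{\frac{d}{dt}}
\def\cZ{\mathcal Z}
\def\cF{\mathcal F}
\def\cL{\mathcal L}

\begin{document}

\title{Heat Traces of Geometric Operators under the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a monotonicity formula for the whole spectrum of
$-\Delta+cR$ ($c\ge\frac14$) under the Ricci flow on an arbitrary
closed manifold. For Perelman's operator it says that
$s^{n/2}\Tr e^{-s(-\Delta+R/4)}$ is strictly decreasing when
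$ds/dt=-12$. The monotonicity of the first eigenvalue is the limit
$s\to\infty$. From the limit $s\to0$ we obtain a cohomological lower
bound for the heat trace of every compact K\"ahler manifold.
\end{abstract}

\maketitle

\section{\textnormal{\bf Heat Trace of $-\Delta+cR$}}

Throughout, $M$ is a closed connected manifold of dimension $n\ge2$,
and $g(t)$, $0\le t<T$, solves the Ricci flow equation
$$\frac{\partial}{\partial t}g_{ij}=-2R_{ij}.$$
We write $\lambda_1(t)<\lambda_2(t)\le\cdots$ for the eigenvalues of
$-\Delta+cR$ with respect to $g(t)$. The behavior of the lowest one is
well understood.

\begin{theo}\label{known}\cite{P,Li,C2}
Let $c\ge\frac14$, let $f>0$ be the first eigenfunction of
$-\Delta+cR$ with $\int_M f^2d\mu=1$, and put $e^{-\varphi}=f^2$. Then
\begin{equation}\label{cao}
\ddt\lambda_1=\frac12\int_M|R_{ij}+\nabla_i\nabla_j\varphi|^2f^2d\mu
+\frac{4c-1}{2}\int_M|Rc|^2f^2d\mu\ge0 .
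\end{equation}
\end{theo}

\begin{rema}
The case $c=\frac14$ is due to G. Perelman \cite{P}. Monotonicity for
larger $c$ was obtained by J.-F. Li \cite{Li} and X. Cao \cite{C2};
see also \cite{OSW}. Formula (\ref{cao}) is taken from \cite{C2}.
\end{rema}

\begin{rema}
Much less is known about the rest of the spectrum. X. Cao \cite{C1}
showed that every eigenvalue of $-\Delta+\frac12R$ is nondecreasing if
the curvature operator is nonnegative. Some hypothesis is needed: on a
hyperbolic manifold $\lambda_k(t)=\lambda_k(0)/(1+2(n-1)t)$, which
decreases for all but finitely many $k$. Eigenvalues of the Laplacian
were studied by L. Ma \cite{Ma} and L. Di Cerbo \cite{DC}. On surfaces,
A. Kokotov and D. Korotkin \cite{KK} proved that the determinant of the
Laplacian is monotone under the normalized flow. In higher dimensions,
R. Ye \cite{Ye} and Q. S. Zhang \cite{Zh} used Perelman's entropy to
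prove uniform Sobolev inequalities along the flow, and with them upper
bounds for the heat kernel of $-\Delta+\frac14R$. These are estimates
in terms of the Sobolev constant of $g(0)$, and not monotonicity
statements for the spectrum.
\end{rema}

We show that the eigenvalues obey a monotonicity formula
\emph{collectively}, in every dimension and with no assumption on the
curvature. The monotone quantity is built from the heat trace
$$Z_c(t,s)=\Tr e^{-s(-\Delta+cR)}=\sum_{k=1}^\infty e^{-s\lambda_k(t)}.$$

It is convenient to allow an additional potential. Given a metric $g$,
a number $s>0$ and a function $\psi\in C^\infty(M)$, put
$$H=-\Delta+\tfrac14R,\qquad P=H+\psi/s,\qquad Z=\Tr e^{-sP}.$$
The choice $\psi=(c-\frac14)sR$ gives $P=-\Delta+cR$. Let
$K_\sigma(x,y)$ be the kernel of $e^{-\sigma P}$ for the \emph{fixed}
metric $g$. It is smooth, positive and symmetric. Define
$$\rho(x)=\frac{K_s(x,x)}{Z},\qquad
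d\nu_\sigma=\frac{K_\sigma(x,y)K_{s-\sigma}(x,y)}{Z}\,d\mu(x)\,d\mu(y)
\quad(0<\sigma<s).$$
By the semigroup property, $\nu_\sigma$ is a probability measure on
$M\times M$, and both of its marginals are $\rho\,d\mu$. Derivatives of
functions on $M\times M$, and curvatures, are always taken in the
variable $x$. With $e^{-\varphi_\sigma}=K_\sigma^2$, set
$$Q(\sigma)=\iint\Big|R_{ij}+\nabla_i\nabla_j\varphi_\sigma
-\frac1\sigma g_{ij}\Big|^2d\nu_\sigma$$
and
$$I=\frac1{s^2}\int_0^{s/2}\sigma^2Q(\sigma)\,d\sigma,\qquad
J=\frac1{s^2}\int_{s/2}^{s}\sigma^2Q(\sigma)\,d\sigma .$$
We will see that $0<I,J<\infty$. Our main result is the following.

\begin{theo}\label{main}
Let $(M^n,g(t))$ be a Ricci flow on a closed manifold, let
$c\ge\frac14$, and put $\kappa=\frac n8(12c+1)$. If $s=s(t)>0$
satisfies $ds/dt=-12$, then
\begin{equation}\label{mainformula}
\ddt\log\big(s^{\kappa}Z_c(t,s)\big)
=-12\,I-\frac{4c-1}{2}\,s\int_M\Big|R_{ij}-\frac3sg_{ij}\Big|^2\rho\,d\mu<0,
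\end{equation}
where $I$ and $\rho$ are formed from $g(t)$ and $P=-\Delta+cR$. In
particular,
$$s^{n/2}\,\Tr e^{-s(-\Delta+R/4)}$$
is strictly decreasing.
\end{theo}

\begin{rema}\label{zerotemp}
Integrating (\ref{mainformula}) gives, for $t_1<t_2$ and $s>0$,
\begin{equation}\label{integrated}
s^\kappa Z_c(t_2,s)<(s+\delta)^\kappa Z_c(t_1,s+\delta),
\qquad\delta=12(t_2-t_1).
\end{equation}
Applying $-\frac1s\log$ and letting $s\to\infty$, we recover
$\lambda_1(t_2)\ge\lambda_1(t_1)$. Thus the monotonicity in Theorem
\ref{known} is the zero temperature limit of Theorem \ref{main}. For
$c=\frac14$, neither $\frac n2$ can be lowered nor $12$ changed, and
for small $s$ the derivative detects the full curvature tensor
(Remark \ref{sharp}).
\end{rema}

Theorem \ref{main} is a special case of a weighted formula. Write
$\Box=\partial_t-\Delta$, and let
$$\cZ(g,s,\psi)=(4\pi s)^{n/2}\Tr e^{-sH-\psi},\qquad
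\cF=\int_M\big(R+|\nabla\log\rho|^2\big)\rho\,d\mu .$$
Thus $\cF$ is Perelman's energy of the density $\rho$.

\begin{theo}\label{general}
Let $(M^n,g(t))$ be a Ricci flow on a closed manifold, let $s(t)>0$
and $\psi(x,t)$ be smooth, and define $\theta$ by
$ds/dt=-12(1-\theta)$. Then
\begin{equation}\label{generalformula}
\ddt\log\cZ(g,s,\psi)=-\int_M(\Box\psi)\,\rho\,d\mu
-\theta\cF-(12-14\theta)I-2\theta J .
\end{equation}
In particular, $\cZ$ is strictly decreasing if $ds/dt=-12$ and
$\Box\psi\ge0$.
\end{theo}

\begin{rema}
The proof applies Bochner's formula to the logarithm of a Schr\"odinger
heat kernel, as P. Li and S.-T. Yau did \cite{LY}, and completes the
square with the Ricci tensor, as Perelman did \cite{P}. Integrating
against the product of a forward and a backward solution is a familiar
device from semigroup interpolation \cite{BL} and from the study of
Schr\"odinger bridges \cite{Le,Co}. What is special here is that the
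bridge is a closed loop. The error term in Bochner's formula is then
independent of $\sigma$, and it is exactly the variation of the trace
under the Ricci flow. The number $12$ has a heuristic explanation which
goes back to Feynman and Hibbs \cite{FH}: a Brownian loop of duration
$s$ spreads about its center of mass as much as heat spreads in time
$s/12$. Our $Z$ is a partition function in the literal sense, and it
differs from the formal one in \cite[Section 5]{P}.
\end{rema}

We begin with identities for a single metric. For a differential
operator $B$ write $\langle B\rangle=Z^{-1}\Tr(Be^{-sP})$. If $B$ is
multiplication by a function, then $\langle B\rangle=\int_MB\rho\,d\mu$.
Define
\begin{equation}\label{defA}
Af=-2\nabla_i(R_{ij}\nabla_jf)
+\Big(\frac12|Rc|^2-\frac14\Delta R+\frac1s\Delta\psi\Big)f,
\end{equation}
and
$$D=\langle A\rangle,\qquad E=\langle H\rangle-\frac n{2s},\qquad
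Y(\sigma)=\iint(R+\Delta\varphi_\sigma)\,d\nu_\sigma .$$

\begin{lemm}\label{static}
For any $g$, $s$ and $\psi$, we have
\begin{equation}\label{ode}
Y'(\sigma)=2D-\iint|R_{ij}+\nabla_i\nabla_j\varphi_\sigma|^2d\nu_\sigma
\qquad(0<\sigma<s).
\end{equation}
Moreover, $0<I,J<\infty$ and
\begin{equation}\label{two}
sD=12E+12I,\qquad \cF=12E+14I-2J .
\end{equation}
\end{lemm}

\begin{proof}({\bf Lemma \ref{static}})
Put $u=\log K_\sigma=-\frac12\varphi_\sigma$ and $W=\frac14R+\psi/s$.
Then
$$\partial_\sigma u=\Delta u+|\nabla u|^2-W .$$
Let $\cL=\partial_\sigma-\Delta-2\nabla u\cdot\nabla$. Since
\begin{align*}
\partial_\sigma(K_\sigma K_{s-\sigma})
&=K_{s-\sigma}\Delta K_\sigma-K_\sigma\Delta K_{s-\sigma}\\
&=-\Delta(K_\sigma K_{s-\sigma})+2\Div(K_\sigma K_{s-\sigma}\nabla u),
\end{align*}
every smooth function $h(\sigma,x,y)$ satisfies
\begin{equation}\label{transport}
\frac d{d\sigma}\iint h\,d\nu_\sigma=\iint\cL h\,d\nu_\sigma .
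\end{equation}
If $B$ is a differential operator acting in $x$, then integrating first
in $y$ and using the semigroup property gives
\begin{equation}\label{loop}
\iint\frac{BK_\sigma}{K_\sigma}\,d\nu_\sigma
=\frac1Z\iint(BK_\sigma)K_{s-\sigma}\,d\mu\,d\mu=\langle B\rangle
\end{equation}
for every $\sigma\in(0,s)$.

\medskip
\noindent{\em Step 1: the differential equation.}
By Bochner's formula,
$$\cL(\Delta u)=2|\nabla\nabla u|^2+2Rc(\nabla u,\nabla u)-\Delta W .$$
Also $\cL R=-\Delta R-2\nabla R\cdot\nabla u$. Hence
$$\cL(R-2\Delta u)=-4|\nabla\nabla u|^2-4Rc(\nabla u,\nabla u)
-2\nabla R\cdot\nabla u-\frac12\Delta R+\frac2s\Delta\psi .$$
On the other hand, the contracted Bianchi identity gives
$$2\frac{AK_\sigma}{K_\sigma}=-4R_{ij}\nabla_i\nabla_ju
-4Rc(\nabla u,\nabla u)-2\nabla R\cdot\nabla u
+|Rc|^2-\frac12\Delta R+\frac2s\Delta\psi .$$
Subtracting, we find
$$\cL(R-2\Delta u)=2\frac{AK_\sigma}{K_\sigma}
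-|R_{ij}-2\nabla_i\nabla_ju|^2 .$$
Together with (\ref{transport}) and (\ref{loop}), this proves
(\ref{ode}). Expanding the square in $Q$, we have
$$Q=\iint|R_{ij}+\nabla_i\nabla_j\varphi_\sigma|^2d\nu_\sigma
-\frac2\sigma Y+\frac n{\sigma^2},$$
so (\ref{ode}) can be rewritten as
\begin{equation}\label{ode2}
\frac d{d\sigma}\big(\sigma^2Y-n\sigma\big)=2\sigma^2D-\sigma^2Q .
\end{equation}

\medskip
\noindent{\em Step 2: the limit $\sigma\to0$.}
Let $N(\sigma)=\iint|\nabla u|^2d\nu_\sigma$. From
$\Delta u=\Delta K_\sigma/K_\sigma-|\nabla u|^2$ and (\ref{loop}),
\begin{equation}\label{YN}
Y(\sigma)=2N(\sigma)+\langle R-2\Delta\rangle .
\end{equation}
Since $\cL u=-|\nabla u|^2-W$, (\ref{transport}) gives
$\frac d{d\sigma}\iint u\,d\nu_\sigma=-N-\langle W\rangle$. The kernel
$K_\sigma$ is at most $e^{\sigma\max|W|}$ times the heat kernel of
$\Delta$, so $K_\sigma\le C\sigma^{-n/2}$ for $\sigma\le s$. Therefore
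$$\int_\sigma^{s/2}N(\tau)\,d\tau\le\iint u\,d\nu_\sigma+C'
\le\frac n2\log\frac1\sigma+C'',$$
with constants independent of $\sigma$. It follows that
$\sigma_j^2N(\sigma_j)\to0$ along some sequence $\sigma_j\to0$, for
otherwise the left side would grow at least like $1/\sigma$. By
(\ref{YN}), $\sigma_j^2Y(\sigma_j)\to0$ as well. We integrate
(\ref{ode2}) from $\sigma_j$ to $\sigma$ and use monotone convergence
to obtain
\begin{equation}\label{solved}
\sigma^2Y(\sigma)-n\sigma=\frac23\sigma^3D-\int_0^\sigma\tau^2Q(\tau)\,d\tau .
\end{equation}
In particular $I<\infty$. Since $\varphi_\sigma$ is smooth up to
$\sigma=s$, also $J<\infty$.

If $Q(\sigma)=0$, then $R+\Delta\varphi_\sigma=n/\sigma$ everywhere, and
so $\int_MR\,d\mu=n\Vol(M)/\sigma$. This holds for at most one value of
$\sigma$. Hence $I>0$ and $J>0$.

\medskip
\noindent{\em Step 3: the midpoint and the endpoint.}
At $\sigma=s/2$ the two kernels in $\nu_\sigma$ coincide. Integrating by
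parts and using (\ref{loop}),
$$N(s/2)=\frac1Z\iint|\nabla K_{s/2}|^2d\mu\,d\mu=\langle-\Delta\rangle .$$
By (\ref{YN}), $Y(s/2)=4\langle H\rangle$. Thus (\ref{solved}) at
$\sigma=s/2$ reads $s^2E=\frac1{12}s^3D-s^2I$, which is the first
identity in (\ref{two}).

As $\sigma\to s$, the measure $\nu_\sigma$ converges weakly to
$\rho\,d\mu$ on the diagonal. By the symmetry of $K_s$, we have
$\nabla_x\log K_s(x,y)|_{y=x}=\frac12\nabla\log\rho$. Hence
$N(\sigma)\to\frac14\int_M|\nabla\log\rho|^2\rho\,d\mu$, and
$Y(\sigma)\to2\langle H\rangle+\frac12\cF$ by (\ref{YN}). In this limit
(\ref{solved}) becomes
$$2E+\tfrac12\cF=\tfrac23sD-I-J .$$
Substituting $sD=12E+12I$ gives the second identity in (\ref{two}).
\end{proof}

\begin{proof}({\bf Theorem \ref{general}})
The operators $sH+\psi$ form a smooth family of Laplace type operators
on $C^\infty(M)$. The trace of $e^{-sH-\psi}$ does not depend on the
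measure used to write its kernel. By Duhamel's formula
\cite[Section 2.7]{BGV},
$$\ddt\log Z=-\big\langle s'H+s\,\partial_tH+\partial_t\psi\big\rangle,
\qquad s'=\frac{ds}{dt}.$$
Under the Ricci flow, $\partial_t\Delta=2R_{ij}\nabla_i\nabla_j$ on
functions, and $\Box R=2|Rc|^2$. Hence
$$\partial_tH=-2R_{ij}\nabla_i\nabla_j+\frac14\Delta R+\frac12|Rc|^2
=A-\frac1s\Delta\psi+\frac12[\Delta,R],$$
where $[\Delta,R]f=(\Delta R)f+2\nabla R\cdot\nabla f$. Now
$[\Delta,R]=[R,P]$, and $\int_Mf\,[R,P]f\,d\mu=0$ for every eigenfunction
$f$ of $P$. So $\langle[\Delta,R]\rangle=0$, and
\begin{equation}\label{variation}
\ddt\log\cZ=-s'E-sD-\langle\Box\psi\rangle .
\end{equation}
By (\ref{two}),
$$-s'E-sD=-12\theta E-12I=-\theta(\cF-14I+2J)-12I .$$
This is (\ref{generalformula}).
\end{proof}

\begin{proof}({\bf Theorem \ref{main}})
Take $\theta=0$ and $\psi=\gamma sR$, where $\gamma=c-\frac14$. Then
$$\Box\psi=2\gamma s|Rc|^2-12\gamma R
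=2\gamma s\Big|R_{ij}-\frac3sg_{ij}\Big|^2-\frac{18n\gamma}s .$$
Since $\kappa=\frac n2+\frac32n\gamma$, we also have
$$\ddt\log(s^\kappa Z_c)=\ddt\log\cZ-\frac{18n\gamma}s .$$
Now (\ref{mainformula}) follows from (\ref{generalformula}).
\end{proof}

\section{\textnormal{\bf Heat Trace with the Weyl Normalization}}

The natural power of $s$ to put in front of a heat trace is $s^{n/2}$,
because of the expansion \cite{G}
\begin{equation}\label{gilkey}
\begin{split}
(4\pi s)^{n/2}Z_c={}&\Vol(M)-(c-\tfrac16)\,s\int_MR\,d\mu\\
&+s^2\int_M\Big(\tfrac12(c-\tfrac16)^2R^2
+\tfrac1{180}\big(|Rm|^2-|Rc|^2\big)\Big)d\mu+O(s^3).
\end{split}
\end{equation}
Theorem \ref{main} has this power only when $c=\frac14$. By changing
the speed of $s$, we can keep it on an interval which includes the
operator $-\Delta+\frac12R$ of \cite{C1}.

\begin{theo}\label{weyl}
Let $(M^n,g(t))$ be a Ricci flow on a closed manifold, let
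$\frac14\le c\le\frac34$, and let $ds/dt=-6/(6c-1)$. Then
$s^{n/2}Z_c(t,s)$ is strictly decreasing. More precisely, with
$\theta=\frac{12c-3}{12c-2}\in[0,\frac67]$,
\begin{equation}\label{weylformula}
\begin{split}
\ddt\log\big(s^{n/2}Z_c\big)={}&-(12-14\theta)I-2\theta J\\
&-\int_M\Big(\frac{4c-1}2\,s|Rc|^2+\theta|\nabla\log\rho|^2\Big)\rho\,d\mu .
\end{split}
\end{equation}
\end{theo}

\begin{proof}({\bf Theorem \ref{weyl}})
We have $s'=-12(1-\theta)$ and $(c-\frac14)s'=-\theta$. So
$\psi=(c-\frac14)sR$ satisfies
\begin{equation}\label{boxpsi}
\Box\psi=\frac{4c-1}2\,s|Rc|^2-\theta R .
\end{equation}
When this is inserted in (\ref{generalformula}), the term $-\theta R$
cancels the scalar curvature in $\theta\cF$, and we get
(\ref{weylformula}). The coefficients $12-14\theta$ and $2\theta$ are
nonnegative and not both zero, so the derivative is negative.
\end{proof}

\begin{rema}\label{sharp}
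The exponent and the speed are optimal. Suppose that $s^\beta Z_c$ is
nonincreasing along every Ricci flow when $ds/dt=-a<0$. A flat torus,
with $s$ small, shows that $\beta\ge\frac n2$. The expansion
(\ref{gilkey}) may be differentiated in $s$ and $t$, and gives
$$\ddt\big((4\pi s)^{n/2}Z_c\big)
=\big(a(c-\tfrac16)-1\big)\int_MR\,d\mu+O(s).$$
The total scalar curvature can have either sign, so $\beta=\frac n2$
forces $a=6/(6c-1)$. For $c=\frac14$ and $a=12$, the next term follows
from $\ddt\int_MR\,d\mu=\int_M(2|Rc|^2-R^2)\,d\mu$:
$$\ddt\big((4\pi s)^{n/2}Z_{1/4}\big)
=-\frac s{30}\int_M\big(4|Rm|^2+|Rc|^2\big)d\mu+O(s^2).$$
\end{rema}

We do not know whether $\frac34$ is the right endpoint in Theorem
\ref{weyl}. However, in contrast with Theorem \ref{known}, some upper
bound on $c$ is necessary.

\begin{prop}\label{fails}
Let $n\ge2$. For every sufficiently large $c$ there is a Ricci flow on
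a closed $n$-manifold along which $s^{n/2}Z_c$, with $s(0)=1$ and
$ds/dt=-6/(6c-1)$, has positive derivative at $t=0$.
\end{prop}

\begin{proof}({\bf Proposition \ref{fails}})
Let $(M,g_0)$ be the product of a flat torus $T^{n-2}$ with the flat
Klein bottle obtained from $\mathbb R^2$ by the maps
$(x,y)\mapsto(x+1,-y)$ and $(x,y)\mapsto(x,y+1)$. For
$V\in C^\infty(M)$, let $\rho_V$ be the density $\rho$ associated with
$g_0$, $s=1$ and $\psi=V$. By the method of images, $\rho_0$ is a
constant plus a positive multiple of
$\sum_{k\in\mathbb Z}e^{-(2y-k)^2/4}$, so it is not constant. Put
$h=\epsilon\rho_0$ and $V=-(n-1)\Delta h$. As $\epsilon\to0$,
$$\int_M(\Delta V)\rho_V\,d\mu
=-(n-1)\,\epsilon\Big(\int_M(\Delta\rho_0)^2d\mu+o(1)\Big).$$
Fix $\epsilon>0$ for which this is negative.

Start the Ricci flow at $e^{h/c}g_0$, take $\psi=(c-\frac14)sR$, and
let $c\to\infty$. At $t=0$, in every $C^k$ norm, the metrics tend to
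$g_0$, $Rc=O(1/c)$ and $\psi\to V$. Hence $E$ stays bounded, and
$D\to\int_M(\Delta V)\rho_V\,d\mu$ by (\ref{defA}). Also $s'\to0$, and
$\Box\psi\to0$ by (\ref{boxpsi}). By (\ref{variation}), the derivative
of $\log\cZ$ at $t=0$ tends to $-\int_M(\Delta V)\rho_V\,d\mu>0$.
\end{proof}

\section{\textnormal{\bf Higher Eigenvalues under the Ricci Flow}}

In this section we remove the moving parameter $s(t)$, in two different
ways. The first is to integrate over $s$, which shows that spectral
zeta functions are monotone.

\begin{theo}\label{zeta}
Let $(M^n,g(t))$ be a Ricci flow on a closed manifold and let
$c\ge\frac14$. Put $(\beta,a)=(\frac n2,\frac6{6c-1})$ if
$c\le\frac34$, and $(\beta,a)=(\kappa,12)$ otherwise. If $p\ge\beta+1$
and $\Lambda>-\lambda_1(0)$, then
$$e^{-a\Lambda t}\sum_{k=1}^\infty\big(\lambda_k(t)+\Lambda\big)^{-p}$$
is strictly decreasing. In particular, if $\frac14\le c\le\frac34$ and
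$\lambda_1(0)>0$, then $\sum_k\lambda_k(t)^{-p}$ is strictly decreasing
for every $p\ge\frac n2+1$.
\end{theo}

\begin{proof}({\bf Theorem \ref{zeta}})
We have $\lambda_1(t)+\Lambda>0$ by Remark \ref{zerotemp}, and the sums
converge because $p>\frac n2$. Let $G(t,s)=s^\beta Z_c(t,s)$ and
$q=p-1-\beta\ge0$. Then
$$\Gamma(p)\sum_k(\lambda_k(t)+\Lambda)^{-p}
=\int_0^\infty s^qe^{-\Lambda s}G(t,s)\,ds .$$
Let $t_1<t_2$ and $\delta=a(t_2-t_1)$. Theorem \ref{weyl} or Theorem
\ref{main} gives $G(t_2,s)<G(t_1,s+\delta)$. Therefore
\begin{align*}
\int_0^\infty s^qe^{-\Lambda s}G(t_2,s)\,ds
&<e^{\Lambda\delta}\int_\delta^\infty(s-\delta)^qe^{-\Lambda s}G(t_1,s)\,ds\\
&\le e^{\Lambda\delta}\int_0^\infty s^qe^{-\Lambda s}G(t_1,s)\,ds .
\qedhere
\end{align*}
\end{proof}

The second is to keep $s$ fixed. The heat trace may then increase, but
only at a rate which is independent of the manifold and of the initial
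metric.

\begin{theo}\label{fixed}
Let $(M^n,g(t))$ be a Ricci flow on a closed manifold and let
$c\ge\frac14$. For every $s>0$,
\begin{equation}\label{pi}
\frac\partial{\partial t}\log Z_c(t,s)\le\frac{n\pi^2}{2s}.
\end{equation}
Consequently, for all $k\ge1$, $s>0$ and $t\in[0,T)$,
$$\frac{\lambda_1(t)+\cdots+\lambda_k(t)}k
\ge\frac1s\log\frac k{Z_c(0,s)}-\frac{n\pi^2t}{2s^2}.$$
\end{theo}

\begin{proof}({\bf Theorem \ref{fixed}})
By (\ref{ode}) and the Cauchy--Schwarz inequality, $Y'\le2D-Y^2/n$ on
$(0,s)$. Suppose $D<0$, and write $2D=-\ell^2/n$ with $\ell>0$. Then
$$\frac d{d\sigma}\arctan\frac Y\ell\le-\frac\ell n$$
on an interval of length $s$, so $\ell s/n\le\pi$. Thus in all cases
$D\ge-n\pi^2/(2s^2)$. For fixed $s$, the function
$\psi=(c-\frac14)sR$ satisfies $\Box\psi\ge0$, and (\ref{pi}) follows
from (\ref{variation}). For the last assertion, integrate (\ref{pi}) and
use Jensen's inequality in the form
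$k\,e^{-s(\lambda_1+\cdots+\lambda_k)/k}\le Z_c(t,s)$.
\end{proof}

\begin{rema}
The trace $Z_c$ is unchanged when $g$ and $s$ are multiplied by the same
constant, so our formulas pass to the normalized Ricci flow
$\partial_tg_{ij}=-2R_{ij}+\frac2nrg_{ij}$, where $r$ is the average
scalar curvature. If $ds/dt=-12+\frac2nrs$, then (\ref{mainformula})
holds with the extra term $2\kappa r/n$ on the right. In particular,
$s^\kappa Z_c$ is strictly decreasing as long as $r\le0$.
\end{rema}

\section{\textnormal{\bf Heat Trace on K\"ahler Manifolds and Surfaces}}

We now follow the flow until $s$ reaches zero, where the heat trace
turns into a volume. Thus the spectrum of the initial metric controls
the volume at later times. Here there is no upper bound on $c$.

\begin{theo}\label{volume}
Let $(M^n,g(t))$, $t\in[0,T)$, be a Ricci flow on a closed manifold. If
$c\ge\frac14$, $s>0$ and $t_*=(c-\frac16)s<T$, then
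\begin{equation}\label{volineq}
\Vol(M,g(t_*))\le(4\pi s)^{n/2}Z_c(0,s).
\end{equation}
\end{theo}

\begin{proof}({\bf Theorem \ref{volume}})
Let $t_1=s/12$ and $b=(c-\frac14)s$, so that $t_*=t_1+b$. The function
$\psi=bR$ satisfies $\Box\psi\ge0$. For $\epsilon>0$, apply Theorem
\ref{general} on $[0,t_1]$ with the parameter $s+\epsilon-12t$. This
gives
$$\cZ(g(t_1),\epsilon,bR)\le\cZ(g(0),s+\epsilon,bR).$$
As $\epsilon\to0$, the right side tends to $(4\pi s)^{n/2}Z_c(0,s)$. To
treat the left side we use the semiclassical Weyl law (see
\cite[Chapter 14]{Zw}), in the form
$$\lim_{\epsilon\to0}\,(4\pi\epsilon)^{n/2}\Tr e^{\epsilon\Delta-\psi}
=\int_Me^{-\psi}d\mu$$
for a fixed metric and a fixed smooth $\psi$. The additional potential
$\epsilon R/4$ changes the trace only by a factor $e^{O(\epsilon)}$.
Hence
$$\int_Me^{-bR}\,d\mu\,\Big|_{t=t_1}\le(4\pi s)^{n/2}Z_c(0,s).$$
Finally, let $\tau=t_*-t$ for $t\in[t_1,t_*]$. Then
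\begin{align*}
\ddt\int_Me^{-\tau R}d\mu
&=-\tau\int_M\big(\Delta R+2|Rc|^2\big)e^{-\tau R}d\mu\\
&=-\int_M\big(\tau^2|\nabla R|^2+2\tau|Rc|^2\big)e^{-\tau R}d\mu\le0 .
\end{align*}
Since $\tau=b$ at $t_1$ and $\tau=0$ at $t_*$, this proves
(\ref{volineq}).
\end{proof}

On a K\"ahler manifold, both the existence time and the volume are
determined by cohomology. We obtain an inequality in which the flow no
longer appears. As before, $\Delta$ and $R$ are the Riemannian Laplacian
and scalar curvature, and the K\"ahler form is normalized by
$d\mu=\omega^m/m!$. A class is nef if it is a limit of K\"ahler classes.

\begin{theo}\label{kahler}
Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension
$m$, and let $c\ge\frac14$. For every $s>0$ such that the class
$$\alpha_s=\frac{[\omega]}{4\pi s}-\Big(c-\frac16\Big)c_1(M)$$
is nef, we have
\begin{equation}\label{kahlerineq}
\Tr e^{-s(-\Delta+cR)}\ge\frac1{m!}\int_M\alpha_s^m .
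\end{equation}
If the canonical bundle is nef, this holds for all $s>0$. In particular,
if $c_1(M)=0$, then every K\"ahler metric on $M$ satisfies
$\Tr e^{-s(-\Delta+cR)}\ge(4\pi s)^{-m}\Vol(M)$ for all $s>0$.
\end{theo}

\begin{proof}({\bf Theorem \ref{kahler}})
Under the Ricci flow the metric remains K\"ahler, and its class is
$[\omega]-4\pi t\,c_1(M)$. By a theorem of G. Tian and Z. Zhang
\cite{TZ} (see also \cite{SW}), the maximal existence time is the
supremum of the $t$ for which this class is K\"ahler. At
$t_*=(c-\frac16)s$ the class equals $4\pi s\,\alpha_s$. So if $\alpha_s$
is K\"ahler, then $t_*<T$ and
$$\Vol(M,g(t_*))=\frac{(4\pi s)^m}{m!}\int_M\alpha_s^m .$$
In this case (\ref{kahlerineq}) is (\ref{volineq}). If $\alpha_s$ is
only nef, then $\alpha_{s_0}$ is K\"ahler for all $s_0<s$, and we let
$s_0$ increase to $s$.
\end{proof}

\begin{rema}
We have $\int_MR\,d\mu=\frac{4\pi}{(m-1)!}\int_Mc_1(M)\,[\omega]^{m-1}$.
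By (\ref{gilkey}), the two sides of (\ref{kahlerineq}) therefore have
the same first two terms as $s\to0$, for every K\"ahler metric.
\end{rema}

\begin{rema}
Taking $c=\frac14$ and using the min-max principle, we get
$$\Tr e^{s\Delta}\ge\frac{e^{s\min R/4}}{m!}
\int_M\Big(\frac{[\omega]}{4\pi s}-\frac{c_1(M)}{12}\Big)^m$$
whenever the class in parentheses is nef. The classical lower bound for
the heat kernel, due to J. Cheeger and S.-T. Yau \cite{CY}, requires a
lower bound on the Ricci curvature. For the trace on a K\"ahler
manifold, a lower bound on the scalar curvature is enough. On surfaces,
estimates for $\Tr e^{s\Delta}$ under curvature assumptions were proved
by C. B\"ar \cite{B}.
\end{rema}

In real dimension two the restriction on $s$ disappears. The first two
terms of the short time expansion are a lower bound at all times, for
every metric.

\begin{coro}
Let $(M^2,g)$ be a closed Riemannian surface and let $c\ge\frac14$. Then
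for all $s>0$,
$$\Tr e^{-s(-\Delta+cR)}\ge\frac{\mathrm{Area}(M)}{4\pi s}
-\Big(c-\frac16\Big)\chi(M).$$
\end{coro}

\begin{proof}
Under the Ricci flow the area is $\mathrm{Area}(M,g)-4\pi\chi(M)t$, and
the flow exists as long as this number is positive. For orientable $M$
this is the case $m=1$ of the existence theorem quoted above. For
nonorientable $M$, the flow on the orientation cover descends by
uniqueness. If the right side of the inequality is positive, we may
therefore apply Theorem \ref{volume}. Otherwise there is nothing to
prove.
\end{proof}

\end{document}
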